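\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\hy}{\mathbb H}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\vp}{\varphi}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Push}{\mathrm{Push}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tcong}{\cong_{\mathrm{top}}}

\begin{document}

\title{Obstructions to point-pushing by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete manifold of nonpositive curvature. Suppose its point-pushing homomorphism is realized by diffeomorphisms, isotopies being compactly supported. We show by rescaling twice that $TM$ is then isomorphic, as a topological $\R^n$-bundle, to a flat vector bundle. This gives short proofs of two of Tshishiku's three nonrealization theorems: the one for manifolds with a nonzero Pontryagin class, and the one for closed quotients of products of hyperbolic planes. The third concerns higher rank manifolds whose Pontryagin classes vanish. We prove it for noncompact manifolds but only for some closed ones, and we point out a gap in its original proof.
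\end{abstract}

\maketitle

\section{Introduction}

Fix a connected smooth $n$-manifold $M$ and a point $*\in M$, and put $\Ga=\pi_1(M,*)$. Dragging $*$ around a loop by an isotopy of $M$ produces an element of the group $\Diff(M,*)$ of $C^1$ diffeomorphisms fixing $*$. Passing to isotopy classes, one gets the \emph{point-pushing homomorphism}
\[\Push:\Ga\to\pi_0\Diff(M,*).\]

\begin{prob}\label{prob}
Is there a homomorphism $\vp:\Ga\to\Diff(M,*)$ such that $\vp(\ga)$ belongs to the class $\Push(\ga)$ for every $\ga\in\Ga$?
\end{prob}

\noindent Such a $\vp$ is called a \emph{realization} of Push.

Problem \ref{prob} belongs to the family of Nielsen realization problems, surveyed in \cite{MT}. Bestvina--Church--Souto \cite{BCS} gave a negative answer for closed surfaces of genus at least $2$. Tshishiku \cite{T} took up the question in higher dimensions, and the purpose of this note is to simplify his proofs. References to \cite{T} follow the arXiv version.

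Except in Section \ref{sec:open}, \emph{isotopies are compactly supported}. This is no restriction when $M$ is closed. For open $M$ no convention is stated in \cite{T}, but Lemma 6.1 there uses a displacement bound, which this convention supplies. If arbitrary isotopies are allowed, then Theorem 1.2 of \cite{T} is false (Proposition \ref{prop:example}). Pontryagin classes are rational throughout.

The main examples are the manifolds $M=\Ga\backslash G/K$, where $G$ is a semisimple Lie group without compact factors, $K$ is a maximal compact subgroup, and $\Ga$ is a torsion-free lattice. We keep the terminology of \cite{T}.

\medskip
\noindent{\bf Type 1.} {\it Some Pontryagin class of $M$ is nonzero.}

\medskip
\noindent{\bf Type 2a.} {\it All Pontryagin classes of $M$ vanish, $G$ has real rank at least $2$, and all finite dimensional unitary representations of $\Ga$ have finite image.}

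\subsection{Results} The next three statements are numbered to match their counterparts in \cite{T}.

\begin{thm}\label{thm:pont}
If $M$ is complete, nonpositively curved, and has a nonzero Pontryagin class, then $\Push$ has no realization. This applies to all manifolds of Type $1$.
\end{thm}

\begin{thm}\label{thm:higher}
Suppose that $\Ga\subset G$ is irreducible and $M$ has Type $2\mathrm a$. Then $\Push$ has no realization in each of the following cases:
\begin{enumerate}
\item[(a)] $M$ is noncompact;
\item[(b)] $M$ is closed and $G/K$ is a product of hyperbolic planes;
\item[(c)] the Lie algebra of $G$ has no nontrivial representation on $\R^n$, where $n=\dim M$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:prod}
If $M$ is closed and its universal cover is $\hy^2\times\dots\times\hy^2$, then $\Push$ has no realization. The lattice may be reducible.
\end{thm}

Theorems \ref{thm:pont} and \ref{thm:prod} recover the corresponding results of \cite{T} in full. \emph{Theorem \ref{thm:higher} falls short of \cite[Theorem 1.3]{T}}, which asserts the same conclusion for every irreducible $M$ of Type 2a. We do not prove that assertion for the remaining closed manifolds, such as those with $G=\SL_3(\R)$. The argument given for it in \cite{T} has a gap, described in Section \ref{sec:gap}, and we know of no other proof.

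\medskip
\noindent{\bf Methods of Proof.} Let $X$ be the universal cover of $M$. Differentiating a realization at $*$ gives a representation $\rho:\Ga\to\GL(T_*M)$, and hence a flat vector bundle $E_\rho=(X\times T_*M)/\Ga$ over $M$. Theorems \ref{thm:pont} and \ref{thm:prod} are quick consequences of the following.

\begin{thm}\label{thm:key}
Let $M$ be complete and nonpositively curved. For any realization of $\Push$, there is a homeomorphism $TM\to E_\rho$ covering the identity of $M$.
\end{thm}

The realization lifts to an action of $\Ga$ on $X$, which defines a bundle $W\to M$ with fiber $X$. Magnifying the fibers about the fixed point deforms $W$ to $E_\rho$. Shrinking the fibers about the diagonal deforms $W$ to $TM$. Each deformation is given by one formula, and its continuity by one inequality.

\medskip
\noindent{\it Remark.} The plan of comparing $TM$ with $E_\rho$, together with Lemma \ref{lem:lift}, is due to Bestvina--Church--Souto. In \cite{T} the comparison is made by attaching the visual boundary to $X$, blowing up the fixed point, identifying the boundary bundle with the unit tangent bundle, and proving that fiberwise bordant sphere bundles are stably isomorphic. None of these steps is needed here, and the conclusion holds without stabilizing. For Theorems \ref{thm:pont} and \ref{thm:prod} we quote the same facts about characteristic classes as \cite{T} does.

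Both rescalings have classical sources. The first is the usual isotopy from a diffeomorphism to its derivative, and the second is a form of Alexander's trick. Using the inverse of the exponential map to make bounded errors small goes back to Farrell--Hsiang \cite{FH} and Ferry--Weinberger \cite{FW}. For closed $M$ with $n\ne3$, Theorem \ref{thm:key} could also be extracted from Theorem B of Bustamante--Farrell--Jiang \cite{BFJ}, whose method relies on an approximation theorem from controlled topology. We avoid that theorem by rescaling the group action itself, which already consists of homeomorphisms.

\medskip
\noindent{\bf Structure of the paper.} Section \ref{sec:push} lifts a realization to $X$, and Section \ref{sec:classes} collects the facts we need about characteristic classes. Theorem \ref{thm:key} is proved in Section \ref{sec:main} and Theorems \ref{thm:pont}--\ref{thm:prod} in Section \ref{sec:proofs}. Section \ref{sec:open} contains the example that explains our convention on isotopies.

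\section{Point-pushing in the universal cover}\label{sec:push}

Choose $o\in X$ over $*$, and identify $\Ga$ with the deck group and $T_oX$ with $T_*M$. By definition, $\Push(\ga)$ is the class of the time-one map of an isotopy that starts at the identity and moves $*$ along a loop representing $\ga^{-1}$. The inverse is there to make Push a homomorphism.

Let $\vp$ be a realization, and let $f_\ga:X\to X$ be the lift of $\vp(\ga)$ that fixes $o$. This lift is unique, so $\ga\mapsto f_\ga$ is an action of $\Ga$ on $X$. Its derivative at $o$ is $\rho$. Give $X$ the metric lifted from a Riemannian metric on $M$.

\begin{lem}\label{lem:lift}
For each $\ga\in\Ga$, the map $\ga^{-1}f_\ga$ commutes with the deck group, and
\begin{equation}\label{eq:bound}
C_\ga:=\sup_{y\in X}d(f_\ga y,\ga y)<\infty.
\end{equation}
\end{lem}

\begin{proof}
Since $\vp(\ga)$ lies in $\Push(\ga)$, there is an isotopy from the identity to $\vp(\ga)$ under which $*$ traces a loop representing $\ga^{-1}$. Lift it to an isotopy $h_t$ of $X$ with $h_0=\mathrm{id}$. By uniqueness of lifts, each $h_t$ commutes with the deck group. As $h_1(o)=\ga^{-1}o$, we have $f_\ga=\ga h_1$. The function $d(f_\ga y,\ga y)=d(h_1y,y)$ therefore descends to a continuous function on $M$. It vanishes outside the support of the isotopy, so it is bounded.
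\end{proof}

\section{Characteristic classes of topological bundles}\label{sec:classes}

For locally trivial bundles $V,V'$ over $M$ with fiber $\R^n$, write $V\tcong V'$ if there is a homeomorphism $V\to V'$ covering the identity of $M$.

\medskip
\noindent{\bf Euler class.} The next lemma is standard.

\begin{lem}\label{lem:euler}
If $V\tcong V'$ are vector bundles and $V$ is oriented, then $V'$ has an orientation for which $e(V')=e(V)$.
\end{lem}

\begin{proof}
Let $\Phi:V'\to V$ be the homeomorphism. After replacing $\Phi(v)$ by $\Phi(v)-\Phi(0_x)$ for $v\in V'_x$, we may assume that $\Phi$ preserves zero sections. The Thom class of $V$ then pulls back to a class in $H^n(V',V'\setminus0;\Z)$ that restricts to a generator on each fiber. This is the Thom class of an orientation of $V'$. Now restrict both Thom classes to the zero sections.
\end{proof}

\noindent{\bf Pontryagin classes.} We use Novikov's theorem in its form for bundles.

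\begin{thm}[\cite{N}; see also \cite{KS,RW}]\label{thm:novikov}
If $V\tcong V'$ are vector bundles over a manifold, then they have the same rational Pontryagin classes.
\end{thm}

\noindent{\bf Flat bundles.} A flat vector bundle has a connection with zero curvature, so its rational Pontryagin classes vanish by Chern--Weil theory \cite[Appendix C]{MS}. Its Euler class need not vanish, but there is the following generalization of Milnor's inequality.

\begin{thm}[Bucher--Gelander \cite{BG}]\label{thm:bg}
Let $N$ be a closed oriented manifold locally isometric to $(\hy^2)^k$, and let $E\to N$ be an oriented flat vector bundle of rank $2k$. Then $|\langle e(E),[N]\rangle|\le2^{-k}|\chi(N)|$.
\end{thm}

\section{Main construction}\label{sec:main}

We deform bundles by deforming the actions that define them.

\begin{lem}\label{lem:path}
Let $V\to X$ be a vector bundle of rank $n$. For $t\in[0,1]$, let $A^t$ be an action of $\Ga$ on $V$ by homeomorphisms covering the deck action. If $(v,t)\mapsto A^t_\ga(v)$ is continuous for each $\ga$, then $V/A^0\tcong V/A^1$.
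\end{lem}

\begin{proof}
Let $\Ga$ act on $V\times[0,1]$ by $\ga(v,t)=(A^t_\ga v,t)$. This is an action by homeomorphisms. If $U\subset X$ is an open ball that embeds in $M$, then $V|_U\times[0,1]$ maps homeomorphically onto the part of the quotient lying over the image of $U\times[0,1]$. So the quotient is a locally trivial $\R^n$-bundle over $M\times[0,1]$. By the covering homotopy theorem \cite[\S11]{St}, its restrictions to the two ends are isomorphic.
\end{proof}

Now let $M$ be complete and nonpositively curved. By the Cartan--Hadamard theorem, each $\exp_x:T_xX\to X$ is a diffeomorphism that does not decrease lengths. Its inverse $\log_x$ is therefore $1$-Lipschitz, and $(x,y)\mapsto\log_xy$ is a homeomorphism $X\times X\to TX$.

\begin{proof}[Proof of Theorem \ref{thm:key}]
Let $\Ga$ act on $X\times X$ by
\begin{equation}\label{eq:action}
\ga(x,y)=(\ga x,f_\ga y),
\end{equation}
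and let $W\to M$ be the quotient, projected by the first coordinate.

\medskip
\noindent\underline{Step 1.} $W\tcong E_\rho$. Put $F_\ga=\log_o\circ f_\ga\circ\exp_o$. For $0<t\le1$, transport the action \eqref{eq:action} to $X\times T_oX$ by the homeomorphism $(x,y)\mapsto(x,t^{-1}\log_oy)$. The result is
\[B^t_\ga(x,v)=\big(\ga x,\ t^{-1}F_\ga(tv)\big).\]
Define $B^0_\ga(x,v)=(\ga x,\rho(\ga)v)$. The map $F_\ga$ fixes $0$ and has derivative $\rho(\ga)$ there, so
\[|t^{-1}F_\ga(tv)-\rho(\ga)v|\le|v|\,\epsilon_\ga(t|v|),\]
where $\epsilon_\ga(r)\to0$ as $r\to0$. Thus $B^t_\ga(x,v)$ is jointly continuous up to $t=0$. The quotient by $B^1$ is $W$ and the quotient by $B^0$ is $E_\rho$, so Lemma \ref{lem:path} applies.

\medskip
\noindent\underline{Step 2.} $W\tcong TM$. For $0<t\le1$, transport the action \eqref{eq:action} to $TX$ by the homeomorphism $(x,y)\mapsto t\log_xy$. For $v\in T_xX$ the result is
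\[A^t_\ga(v)=t\log_{\ga x}(f_\ga y),\qquad\text{where }y=\exp_x(v/t).\]
Define $A^0_\ga=d\ga$. Since $\ga$ is an isometry, $d\ga(v)=t\log_{\ga x}(\ga y)$ for the same point $y$. Since $\log_{\ga x}$ is $1$-Lipschitz, \eqref{eq:bound} gives
\[|A^t_\ga(v)-d\ga(v)|\le t\,d(f_\ga y,\ga y)\le t\,C_\ga.\]
Thus $A^t_\ga(v)$ is jointly continuous up to $t=0$. The quotient by $A^1$ is $W$ and the quotient by $A^0$ is $TM$, so Lemma \ref{lem:path} applies again.
\end{proof}

\begin{rmk}\label{rmk:general}
The proof uses only that the maps $f_\ga$ are homeomorphisms, are differentiable at $o$, and satisfy \eqref{eq:bound}. So if arbitrary isotopies are allowed, Theorems \ref{thm:key} and \ref{thm:pont} remain true for realizations satisfying \eqref{eq:bound}. This is the bound used in \cite[Lemma 6.1]{T}.
\end{rmk}

\section{Proofs of the nonrealization theorems}\label{sec:proofs}

In each proof we assume that a realization $\vp$ exists and derive a contradiction.

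\subsection{Proof of Theorem \ref{thm:prod}}
Pull the isomorphism of Theorem \ref{thm:key} back to an oriented finite cover $N$ of $M$. This gives $TN\tcong E$ with $E$ flat. By Lemma \ref{lem:euler} and Theorem \ref{thm:bg},
\[|\chi(N)|=|\langle e(E),[N]\rangle|\le2^{-k}|\chi(N)|,\]
where $k\ge1$ is the number of factors. But $\chi(N)\ne0$, because the Gauss--Bonnet integrand of $(\hy^2)^k$ is a nonzero constant multiple of the volume form. \qed

\subsection{Proof of Theorem \ref{thm:pont}}
By Theorems \ref{thm:key} and \ref{thm:novikov}, $p_i(TM)=p_i(E_\rho)$ for all $i$. The right side vanishes for $i>0$ because $E_\rho$ is flat, and this contradicts the hypothesis. \qed

\subsection{Proof of Theorem \ref{thm:higher}}
Case (b) is contained in Theorem \ref{thm:prod}. For the other two cases we adapt the argument of \cite[\S9]{T}, where the example it treats is credited to Weinberger. We need three known facts. In the last two, $\Ga$ is an irreducible lattice in $G$ and $G$ has real rank at least $2$.
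\begin{enumerate}
\item[(i)] Let a finitely generated group $\Lambda$ with $H^1(\Lambda;\R)=0$ act by $C^1$ diffeomorphisms on a connected manifold. If $\Lambda$ fixes a point and acts trivially on the tangent space there, then the action is trivial (Thurston \cite{Th}).
\item[(ii)] Every finite index subgroup of $\Ga$ is finitely generated and has finite abelianization \cite{Ma,WM}.
\item[(iii)] If the Lie algebra of $G$ has no nontrivial representation on $\R^n$, then every homomorphism $\Ga\to\GL_n(\R)$ has precompact image. This is a special case of Margulis superrigidity \cite[\S16.1]{WM}.
\end{enumerate}

We first find a finite index subgroup $\Lambda\subset\Ga$ that fixes a point of $M$ and acts trivially on its tangent space. In case (a) take $\Lambda=\Ga$. Each of finitely many generators acts with compact support, so $\Ga$ acts trivially on a nonempty open set. In case (c), $\rho$ has precompact image by (iii), so it is conjugate to an orthogonal representation. Its image is then finite because $M$ has Type 2a, and we take $\Lambda=\ker\rho$.

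By (i) and (ii), $\vp$ is trivial on $\Lambda$. Hence $f_\ga=\mathrm{id}$ for $\ga\in\Lambda$, and Lemma \ref{lem:lift} shows that $\Lambda$ is central in $\Ga$. So $\Lambda$ is an infinite abelian group, contradicting (ii). \qed

\medskip
An example of case (c) is $G=E_{6(-26)}$. Here $n=26$, while nontrivial representations have dimension at least $27$.

\subsection{The remaining manifolds of Type 2a}\label{sec:gap}
The argument in \cite[\S7.3.4]{T} first uses superrigidity to extend $\rho$, virtually, to a representation $\psi$ of $G$. It then compares $\psi|_K$ with the isotropy representation $\iota$ of $K$ on $T_oX$. The two have the same Euler and Pontryagin classes in $H^*(M)$. From this it is inferred that their classes agree in $H^*(BK)$, and hence that they are isomorphic.

The first inference needs $H^*(BK)\to H^*(M)$ to be injective on these classes. For Type 2a it never is. If $\pm\mu_j$ are the nonzero weights of $\iota$, then $p_1(\iota)=\sum\mu_j^2$ is nonzero in $H^4(BK;\Q)$, whereas its image $p_1(M)$ is zero by hypothesis. In fact, when $\chi(M)=0$, even the trivial representation has the same rational Euler and Pontryagin classes over $M$ as $\iota$ does. So the comparison does not determine $\psi|_K$. This is a gap in the proof; we know of no counterexample to the statement.

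\section{Point-pushing with arbitrary isotopies}\label{sec:open}

Finally, we show that Theorem \ref{thm:pont} needs some control at infinity.

\begin{prop}\label{prop:example}
There is a complete nonpositively curved $6$-manifold $M$ with $p_1(M)\ne0$ for which $\Push$ has a realization, provided that isotopies with noncompact support are allowed.
\end{prop}

\begin{proof}
Let $x_1,\dots,x_4$ be the standard basis of $H^1(T^4;\Z)$, where $T^4=\R^4/\Z^4$. Let $M$ be the total space of a Hermitian line bundle $L\to T^4$ with $c_1(L)=x_1x_2+x_3x_4$, and let $*$ lie on the zero section. As $T^4$ is parallelizable,
\[p_1(M)=c_1(L)^2=2x_1x_2x_3x_4\ne0.\]
Anderson \cite{A} proved that the total space of any vector bundle over a closed nonpositively curved manifold has a complete metric of nonpositive curvature. This provides the metric on $M$.

Choose a unitary connection on $L$, and let $u_j^t$ be the flow of the horizontal lift of the coordinate field $-\partial_j$. The map $u_j^1$ multiplies each fiber by a unit complex number, the holonomy of a coordinate circle. So $u_1^1,\dots,u_4^1$ fix $*$ and commute, and $e_j\mapsto u_j^1$ defines a homomorphism $\vp:\Z^4\to\Diff(M,*)$.

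Multiply the $j$th vector field by a compactly supported function equal to $1$ on the zero section, and let $g_j^t$ be the resulting flow. Then $g_j^1$ represents $\Push(e_j)$. The two flows move $*$ in the same way, so $(g_j^t)^{-1}u_j^t$ is an isotopy fixing $*$. Hence $u_j^1$ also represents $\Push(e_j)$, and $\vp$ is a realization.
\end{proof}

\end{document}
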